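# On Mazur's conjecture in a tower of modular curves

Claude

*Autonomous unpublished manuscript*

Fix an odd prime $p$, an integer $N\ge 1$ prime to $p$, and an imaginary quadratic field $K$ of discriminant $D<-4$ such that

$$\text{all primes dividing } Np \text{ split in } K. \tag{Heeg}$$

Let $\mathcal S(m)$ be the set of normalized newforms of weight $2$ on $\Gamma_0(Np^m)$. Its cardinality has order of magnitude $p^m$. Let $H_{p^n}$ be the ring class field of $K$ of conductor $p^n$, and put $\mathcal G=\varprojlim_n G(H_{p^n}/K)$. For $f\in\mathcal S(m)$ and a character $\chi$ of $\mathcal G$ of finite order, the functional equation of $L(f/K,\chi,s)$ has sign $-1$. We call the pair $(f,\chi)$ *exceptional* if

$$\operatorname{ord}_{s=1}L(f/K,\chi,s)>1 .$$

Mazur's conjecture [Ma], now a theorem ([Co], [Va], [CoVa]), concerns a fixed $f$ and varying $\chi$. It is the non-vanishing input to Nekovář's parity theorem [Ne1]. The conjectures of Greenberg [Gr] and Howard [Ho] let $f$ vary in a Hida family. Together they suggest the following

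**Question.** Are there only finitely many exceptional pairs when $m$, $f$ and $\chi$ all vary?

Our main result is a form of Mazur's conjecture that is uniform over the whole tower $X_0(Np^m)$.

**Theorem A.** *There is a constant $C=C(N,p,K)$ such that the following hold for all $m\ge0$.*

(i) *If $\chi$ has conductor $p^n$ with $p^{2n}\ge Cp^m$, then $L'(f/K,\chi,1)\neq0$ for every $f\in\mathcal S(m)$.*

(ii) *Each $f\in\mathcal S(m)$ belongs to at most $C$ exceptional pairs.*

(iii) *If $\chi$ has conductor at least $C$, then $(f,\chi)$ is exceptional for at most $Cp^{m/2}$ forms $f\in \mathcal S(m)$.*

Nothing is assumed about the residual representation of $f$, or about its local type at $p$, which may be supercuspidal. Theorem B in Section 3 gives the consequences for Mordell–Weil and Selmer ranks. Section 4 proves an analogue for central values, with a constant that is also independent of the weight.

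Theorem A falls short of answering the Question. For $p^{2n}<Cp^m$ it only bounds the number of exceptions, and (iii) omits finitely many characters. The case of non-split $p$ is not treated.

For a single $f$, the route we take to Mazur's conjecture is known. It combines the $p$-adic formula of Bertolini, Darmon and Prasanna ([BDP]; see also [Br], [LZZ]) with Hida's method for $\mu$-invariants [Hi], as in the work of Hsieh [Hs] and Burungale [Bu]. The Iwasawa invariants of congruent forms are compared in [CKL] and [LMX]. To obtain uniformity in the level we add two estimates coming from the Iwasawa algebra of $PGL_2(\mathbf Z_p)$. The first, Lemma 2.3, is a quantitative form of the analyticity of Hecke actions studied by Pan [Pa]. The second, Proposition 2.7, is a version of Harris's bound for coinvariants [Ha] that is uniform in $\chi$.

## 1. Heegner points and Serre–Tate tori

In this section we express Heegner points in terms of a measure on $\mathcal G$. For $p$-adic modular forms and Serre–Tate theory we refer to [Ka1] and [Ka2].

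**1.1** Fix embeddings of $\overline{\mathbf Q}$ into $\mathbf C$ and $\mathbf C_p$, and let $v$ be the valuation with $v(p)=1$. Put $\mathbf F=\overline{\mathbf F}_p$ and $W=W(\mathbf F)\subset\mathbf C_p$. We write $\bar z$ for reduction and $[\,\cdot\,]$ for the Teichmüller lift. The letter $O$ denotes the ring of integers of a finite extension of $W[1/p]$.

Let $V(O)$ be the ring of functions on the formal ordinary locus of $X_0(N)_{/O}$, that is, the $p$-adic modular forms of weight $0$. By the $q$-expansion principle, an element of $V(O)[1/p]$ whose coefficients lie in an ideal $I\subseteq O$ belongs to $I\cdot V(O)$.

For even $k\geq 2$, let $\mathcal S_k(m)$ be the set of normalized newforms of weight $k$ on $\Gamma_0(Np^m)$. For $f=\sum a_iq^i\in\mathcal S_k(m)$ put

$$f^{[p]}=\sum_{p\nmid i}a_iq^i,\qquad c_i=c_i(f)=a_i\,i^{-k/2},\qquad F_f=\sum_{p\nmid i}c_iq^i .$$

The form $f^{[p]}$ has level $Np^{m'}$, where $m'=\max(m,2)$. Let $\theta=q\,d/dq$. Then $F_f$ is the limit of $\theta^jf^{[p]}$ as $j\to-k/2$ in $\mathbf Z_p\times\mathbf Z/(p-1)$. Hence $F_f\in V(O)$ for suitable $O$, and $U_pF_f=0$.

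**1.2** Choose an ideal $\mathcal N\subset\mathcal O_K$ with cyclic quotient of order $N$. Consider the reductions $x$ over $\mathbf F$ of the pairs $(E,E[\mathcal N])$, where $E$ has complex multiplication by $\mathcal O_K$. They are ordinary and form a torsor under $\operatorname{Pic}(\mathcal O_K)$.

The deformation space $T_x$ of $x$ is a one-dimensional formal torus over $W$. It has the following properties.

* An isogeny of degree prime to $p$ induces an isomorphism between the corresponding tori.
* An element $\alpha\in\mathcal O_K$ prime to $p$ acts on $T_x$ by $y\mapsto y^{1/u(\alpha)}$. Here $u(\alpha)=(\alpha/\alpha^c)^{\pm1}\in\mathbf Z_p^\times$, with a fixed sign, and $c$ is complex conjugation.
* The elliptic curve attached to a point of exact order $p^n$ has endomorphism ring $\mathbf Z+p^n\mathcal O_K$.

Identify $\mathcal G$ with $\varprojlim\operatorname{Pic}(\mathbf Z+p^n\mathcal O_K)$. As $\mathcal O_K^\times=\{\pm1\}$, there is an exact sequence

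$$1\longrightarrow\mathbf Z_p^\times\longrightarrow\mathcal G\longrightarrow\operatorname{Pic}(\mathcal O_K)\longrightarrow1,$$

which we normalize so that the class of $(\alpha)$ is $u(\alpha)$. For $n\ge1$, the quotient $\mathcal G_n=G(H_{p^n}/K)$ is $\mathcal G/(1+p^n\mathbf Z_p)$.

Let an ideal $\mathfrak a$ prime to $Np$ act through the isogeny $E\to E/E[\mathfrak a]$, and let $u\in\mathbf Z_p^\times$ act by $y\mapsto y^{1/u}$. These two rules commute and agree on principal ideals. They therefore define an action of $\mathcal G$ on $\coprod_xT_x$.

**1.3** Fix one point $x_0$ and an isomorphism $t:T_{x_0}\to\widehat{\mathbf G}_m$. Let $F\in V(O)$ satisfy $U_pF=0$. For $g\in\mathcal G$, the series $F\circ g\in O[[t-1]]$ equals $\int t^z\,d\mu_{F,g}(z)$ for a unique $O$-valued measure $\mu_{F,g}$ on $\mathbf Z_p$.

The condition $U_pF=0$ says that the sum of $F$ over each coset of $\mu_p$ in $T_x$ is zero. So $\mu_{F,g}$ is supported on $\mathbf Z_p^\times$. Moreover $\mu_{F,gu}(Z)=\mu_{F,g}(uZ)$ for $u\in\mathbf Z_p^\times$. Thus $\mu_F(gZ)=\mu_{F,g}(Z)$ defines a measure on $\mathcal G$, which depends $O$-linearly on $F$ and satisfies

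$$F(gy)=\int_{\mathbf Z_p^\times}t(y)^z\,d\mu_F(gz)\qquad(y\in T_{x_0}).\tag{1.3.1}$$

We write $\mu_f$ for $\mu_{F_f}$.

A continuous character $\psi:\mathcal G\to\overline{\mathbf Q}_p^\times$ has *type* $(j,n)$ if $\psi(z)=z^j\phi(z)$ on $\mathbf Z_p^\times$, where $j\ge0$ is an integer and $\phi$ has finite order and conductor $p^n$.

**Lemma 1.4.** *Let $\psi$ have type $(j,n)$, let $y\in T_{x_0}$ have exact order $p^n$, and put $\partial=t\,d/dt$. Then*

$$\sum_{g\in\mathcal G_n}\psi(g)\,\partial^j(F\circ g)(y)=\mathfrak g\int_{\mathcal G}\psi\,d\mu_F$$

*for a non-zero constant $\mathfrak g$.*

*Proof.* Put $\zeta=t(y)$. By (1.3.1), the term indexed by $g$ is

$$\int_{\mathbf Z_p^\times}\phi(z)^{-1}\zeta^z\,\psi(gz)\,d\mu_F(gz),$$

which depends only on the image of $g$ in $\mathcal G_n$. Summing over $g$ gives the formula with $\mathfrak g=\sum_{z\in(\mathbf Z/p^n)^\times}\phi(z)^{-1}\zeta^z$. This is the Gauss sum of a primitive character (it is $1$ if $n=0$). ∎

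The canonical subgroup of order $p^{m'}$ embeds the ordinary locus of $X_0(N)$ into $X_0(Np^{m'})$. We use it to regard the points of $T_x$ as points of the latter curve.

**Lemma 1.5.** *Let $f\in\mathcal S(m)$ and $\omega=f^{[p]}\,dq/q$. Let $\log_\omega$ be the associated logarithm on $J_0(Np^{m'})(\mathbf C_p)$. Then $\log_\omega(y-\infty)=F_f(y)$ for every point $y$ of the ordinary locus.*

*Proof.* (Compare [BDP] and [LZZ].) Put $h(y)=\log_\omega(y-\infty)-F_f(y)$. The embedded ordinary locus lies in the smooth part of the integral model of $X_0(Np^{m'})$ over $W$. By the Néron mapping property, each of its residue discs maps into a coset of the formal group of the Néron model. So $h$ is analytic on each residue disc. As $dF_f=\omega$, it is constant on each of them.

We have $U_p\omega=0$, $U_pF_f=0$ and $U_p(\infty)=p\cdot\infty$. Hence the sum of $h$ over the divisor $U_p(y)$ is zero. This divisor consists of $p$ points of a single residue disc, and every residue disc arises in this way. Therefore $h=0$. ∎

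**Proposition 1.6.** *Let $f\in\mathcal S(m)$, with abelian variety $A_f$, and let $\chi$ have finite order. Suppose that $\int\chi\,d\mu_f\ne0$. Then there are a CM point $y$ and a map $\pi:X_0(Np^{m'})\to A_f$ with $\pi(\infty)=0$ such that*

$$\sum_{g\in \mathcal G_n}\chi(g)\,\pi(gy)\neq 0\quad\text{in } (A_f(H_{p^n})\otimes\mathbf Q)\otimes_{\mathbf Q(f)}\overline{\mathbf Q},$$

*where $p^n$ is the conductor of $\chi$. Moreover, $L'(f/K,\chi,1)\neq0$.*

*Proof.* Take $y\in T_{x_0}$ of exact order $p^n$. Its level structure is stable under $\mathbf Z+p^n\mathcal O_K$, and isogenies of degree prime to $p$ preserve canonical subgroups. By the theory of complex multiplication, $y$ is defined over $H_{p^n}$, and the action of $\mathcal G_n$ on its orbit is the Galois action.

Lemmas 1.4 and 1.5 give $\sum_g\chi(g)\log_\omega(gy-\infty)\neq0$. The form $\omega$ is a linear combination of pull-backs of the $f$-eigendifferential on $A_f$ by degeneracy maps. One of these maps is the required $\pi$.

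The Gross–Zagier formula ([YZZ], Thm. 1.2) holds for arbitrary modular parametrizations. It expresses the height pairing of a $\chi$-component with a $\chi^{-1}$-component as a multiple of $L'(f/K,\chi,1)$. Since the Néron–Tate height is positive definite, this derivative is non-zero. ∎

## 2. Iwasawa theory

Put $G=PGL_2(\mathbf Z_p)$, and for $s\geq 1$ let $G_s$ be the kernel of reduction modulo $p^s$. The constants $C_1,C_2,\dots$ depend only on $N$, $p$ and $K$.

**Lemma 2.1.** *Put $P=p^{s-1}$.*

(i) *The $3P$-th power of the augmentation ideal of $\mathbf F[G_1/G_s]$ is zero.*

(ii) *If $0\ne a\in\mathbf F[[G_1]]$, the left ideal generated by $a$ in $\mathbf F[G_1/G_s]$ has codimension at most $d(a)P^2$, with $d(a)$ independent of $s$.*

*Proof.* The group $G_1$ is uniform of dimension $3$. The graded ring of $\mathbf F[[G_1]]$ for its augmentation ideal is therefore $\mathbf F[X_1,X_2,X_3]$, where $X_i$ is the symbol of $g_i-1$ for generators $g_i$ ([DDMS], Thm. 7.24).

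We have $(g_i-1)^P=g_i^P-1$ and $g_i^P\in G_s$. So the graded ring of $\mathbf F[G_1/G_s]$ is a quotient of $\mathbf F[X_1,X_2,X_3]/(X_1^P,X_2^P,X_3^P)$. This proves (i).

Let $X_1^{d_1}X_2^{d_2}X_3^{d_3}$ be the leading monomial of the symbol of $a$. At most $(d_1+d_2+d_3)P^2$ monomials with all exponents less than $P$ are not divisible by it. This proves (ii). ∎

**Lemma 2.2.** *Let $\pi_f$ be the local component at $p$ of the automorphic representation of $f\in\mathcal S_k(m)$. If $s\ge1$ and $2s\ge m$, then $\dim\pi_f^{G_s}\ge(p-1)p^{s-1}$.*

*Proof.* In the Kirillov model, $f^{[p]}$ is the characteristic function of $\mathbf Z_p^\times$. It is fixed by the matrices in $G$ that are upper triangular modulo $p^{2s}$. Its translate by $\operatorname{diag}(p^s,1)$ is the characteristic function of $p^{-s}\mathbf Z_p^\times$, and is fixed by $G_s$.

As $G_s$ is normal in $G$, the translates of this vector by $\begin{pmatrix}1&\mathbf Z_p\\0&1\end{pmatrix}$ are fixed by $G_s$ too. They span the space of functions on $p^{-s}\mathbf Z_p^\times/\mathbf Z_p$. ∎

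For a prime $\ell\mid N$ we have $c_\ell(f)\in\{0,\pm\ell^{-1}\}$. We say that two forms in $\bigcup_{k,m}\mathcal S_k(m)$ lie in the same *class* if they have the same $c_\ell$ for all primes $\ell\mid N$ and the same $\bar c_\ell$ for all primes $\ell\nmid Np$.

**Lemma 2.3.** *There are finitely many classes. For all $k$ and $m$, all $f\in\mathcal S_k(m)$ and all $i$ prime to $p$,*

$$v\big(c_i-[\bar c_i]\big)\ \ge\ \varepsilon_m:=\frac1{C_1p^{m/2}} .$$

*Proof.* For a $W[G]$-module $L$ write $H(L)=H^1(\Gamma_0(N),L)$. The operators $\ell^{-1}T_\ell$, for $\ell\nmid Np$, act on $H(L)$ functorially in $L$. Put $H_0=\bigoplus_SH(S)$, where $S$ runs through the simple $\mathbf F[G/G_1]$-modules, and let $e=\dim H_0$.

Take $s=\max(1,\lceil m/2\rceil)$ and

$$L=W[G/G_s]\otimes\operatorname{Sym}^{k-2}(W^2)\otimes{\det}^{1-k/2}.$$

By Lemma 2.2 and the Eichler–Shimura isomorphism, the system $(c_\ell)$ occurs in $H(L)\otimes\mathbf C_p$.

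The group $G_s$ acts trivially on $L/pL$, whatever the value of $k$. Filter $L/pL$ by powers of the augmentation ideal of $G_1$, and then by powers of the radical of $\mathbf F[G/G_1]$. By Lemma 2.1(i), this gives a filtration by $G$-submodules, of length at most $r=3p^{s+2}$, with semisimple graded pieces.

Since $H(L)/pH(L)$ embeds into $H(L/pL)$, the system $(\bar c_\ell)$ occurs in $H_0$. So there are finitely many classes.

Let $\prod(X-\alpha)$ be the characteristic polynomial of $\ell^{-1}T_\ell$ on $H_0$, and put $R(X)=\prod(X-[\alpha])$. The operator $R(\ell^{-1}T_\ell)$ kills $H$ of every graded piece. Hence its $r$-th power kills $H(L/pL)$, and so maps $H(L)$ into $pH(L)$. It follows that $v(R(c_\ell))\ge1/r$. Each of the $e$ factors of $R(c_\ell)$ is either a unit or equal to $c_\ell-[\bar c_\ell]$. Therefore

$$v(c_\ell-[\bar c_\ell])\ge1/(er).$$

Every $c_i$ is a polynomial over $\mathbf Z_p$ in the $c_\ell$ with $\ell\nmid Np$, and $[\,\cdot\,]$ is a ring homomorphism modulo $p$. The same bound thus holds for all $i$ prime to $p$. ∎

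**2.4** Write $\mathcal G=\Delta\times\Gamma$, where $\Delta$ is finite and $\Gamma\cong\mathbf Z_p$ has a topological generator $\gamma$. For a character $\eta$ of $\Delta$ put

$$b_{f,\eta}(T)=\sum_{\delta\in\Delta}\eta(\delta)\int_{\mathbf Z_p}(1+T)^z\,d\mu_f(\delta\gamma^z)\in O[[T]].$$

If $\psi|_\Delta=\eta$ and $\tau_\psi=\psi(\gamma)-1$, then $\int\psi\,d\mu_f=b_{f,\eta}(\tau_\psi)$.

The reduction $\bar b_{f,\eta}\in\mathbf F[[T]]$ depends only on $\eta$ and the class of $f$. Enlarge $C_1$ so that $\varepsilon_0\le1$ and $\varepsilon_0\le v(\eta(\delta)-[\bar\eta(\delta)])$ for all $\eta$ and $\delta$. Lemma 2.3 and the $q$-expansion principle show that $F_f$ is congruent to an element of $V(W)$ modulo elements of valuation at least $\varepsilon_m$. Hence, coefficient by coefficient,

$$v\big(b_{f,\eta}-[\bar b_{f,\eta}]\big)\ge\varepsilon_m.\tag{2.4.1}$$

Choose $a\geq 1$ with $1+p^a\mathbf Z_p\subset\Gamma$. Then $\psi(1+p^a)$ is a $\mathbf Z_p$-power of $\psi(\gamma)$. If $\psi$ has type $(j,n)$ with $n>a$, it is congruent modulo $p$ to a root of unity of order $p^{n-a}$. So

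$$0<v(\tau_\psi)\le p^{a+1-n}.\tag{2.4.2}$$

Let $\mathcal A\subset\mathbf F[[t-1]]$ be the union of the local rings, at a compatible system of points above $x_0$, of the modular curves over $\mathbf F$ of level prime to $p$. We use the following result.

**Theorem** (Hida; [Hi], Thm. 3.20 and Cor. 3.21). *Suppose that $u_1,\dots,u_r\in\mathbf Z_p^\times$ are distinct modulo $\{u(\alpha):\alpha\in K^\times\text{ prime to }p\}$. Then the images of $\mathcal A$ under the substitutions $t\mapsto t^{u_i}$ are linearly disjoint over $\mathbf F$. In particular, if $\Phi_i\in\mathcal A$ and $\sum_i\Phi_i(t^{u_i})=0$, then every $\Phi_i$ is constant.*

**Lemma 2.5.** *$\bar b_{f,\eta}\neq0$ for all $f$ and $\eta$.*

*Proof.* (Compare [Hs], Thm. B, which assumes residual irreducibility. The ramified primes are treated as in [Co].)

Consider the $\mathbf F$-valued measure $\nu(Z)=\sum_\delta\bar\eta(\delta)\bar\mu_f(\delta Z)$ on $\mathcal G$. Its restriction to $\Gamma$ corresponds to $\bar b_{f,\eta}$, and it is an eigenvector for $\Delta$. So it suffices to show that $\nu\ne0$. By (1.3.1), this follows if

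$$\Psi:=\sum_{\delta\in\Delta}\bar\eta(\delta)\,\bar F_f\circ\delta\ \neq\ 0\quad\text{in }\mathbf F[[t-1]].$$

Let $D_0$ be the product of the primes dividing $D$. For $d\mid D_0$, let $\mathfrak d$ be the ideal of norm $d$. The classes of these ideals are distinct in $\mathcal G$ and form a subgroup $\Delta_0$ of $\Delta$.

Suppose that the class of a fractional ideal $\mathfrak b$ prime to $p$ lies in $\Delta$. Then some power of $\mathfrak b$ is $(\beta)$ with $u(\beta)=1$, so $\beta\in\mathbf Q$. Hence $\mathfrak b=\mathfrak b^c$, and the class of $\mathfrak b$ lies in $\Delta_0$.

Choose representatives $\delta_i$ of $\Delta/\Delta_0$, and write $\delta_i=[\mathfrak a_i]\,u_i^{-1}$ with $\mathfrak a_i$ an integral ideal prime to $Np$ and $u_i\in \mathbf Z_p^\times$. By the previous paragraph, the $u_i$ satisfy the hypothesis of Hida's theorem. We have

$$\Psi=\sum_i\bar\eta(\delta_i)\,\Phi_i(t^{u_i}),\qquad\Phi_i=\sum_{d\mid D_0}\bar\eta(\mathfrak d)\,\bar F_f\circ\mathfrak d\circ\mathfrak a_i\in\mathcal A .$$

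Up to the isomorphism of tori given by $\mathfrak a_i$, the series $\Phi_i$ is a local expansion of the function

$$(E,C_N,C_{D_0})\longmapsto\sum_{d\mid D_0}\bar\eta(\mathfrak d)\,\bar F_f(E/C_{D_0}[d],C_N)$$

on the ordinary locus of the irreducible curve $X_0(ND_0)_{/\mathbf F}$. The $q$-expansion of this function is $\sum_d\bar\eta(\mathfrak d)\bar F_f(q^d)=q+\cdots$. So $\Phi_i$ is not constant, and Hida's theorem gives $\Psi\ne0$. ∎

**Proposition 2.6.** *Let $f\in\mathcal S_k(m)$.*

(i) *If $\psi$ has type $(j,n)$ and $p^{2n}\ge C_2p^m$, then $\int\psi\,d\mu_f\neq0$.*

(ii) *At most $C_2$ continuous characters $\psi$ satisfy $\int\psi\,d\mu_f=0$.*

*Proof.* Put $\lambda=\operatorname{ord}_T\bar b_{f,\eta}$. By Lemmas 2.3 and 2.5, $\lambda$ is bounded independently of $k$, $m$, $f$ and $\eta$. The Weierstrass preparation theorem now gives (ii).

If $C_2$ is large, the hypothesis of (i) and (2.4.2) give $\lambda\,v(\tau_\psi)<\varepsilon_m$. The value of $[\bar b_{f,\eta}]$ at $\tau_\psi$ has valuation $\lambda\,v(\tau_\psi)$. By (2.4.1), so does $b_{f,\eta}(\tau_\psi)$. ∎

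**Proposition 2.7.** *Let $\chi$ have finite order and conductor at least $C_3$. For every $m$, at most $C_3p^{m/2}$ forms $f\in\mathcal S(m)$ satisfy $\int\chi\,d\mu_f=0$.*

*Proof.* We may fix the class of $f$ and the character $\eta=\chi|_\Delta$. Let $\mathcal C_s$ be the finite set of forms of weight $2$ in this class with $\pi_f^{G_s}\ne0$.

*Step 1: the Hecke algebra.* Let $\mathbf T_s$ be the $W$-algebra generated by the tuples $\mathbf c_i=(c_i(f))_{f\in\mathcal C_s}$. It is finite and flat over $W$, and $\mathbf T=\varprojlim\mathbf T_s$ is local with residue field $\mathbf F$.

For $\varphi\in\operatorname{Hom}_W(\mathbf T_s,W)$, the series $F_\varphi=\sum_{p\nmid i}\varphi(\mathbf c_i)q^i$ is a linear combination of the $F_f$, and its $q$-expansion lies in $W[[q]]$. So $F_\varphi\in V(W)$.

For each compact open $Z\subset\mathcal G$, the linear form $\varphi\mapsto\mu_{F_\varphi}(Z)$ is an element of $\mathbf T_s$, whose $f$-component is $\mu_f(Z)$. Put $O=W[\eta]$. Passing to the limit, we obtain a series

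$$b\in(\mathbf T\otimes_WO)[[T]]$$

that specializes to $b_{f,\eta}$ at every $f\in\bigcup_s\mathcal C_s$. By Lemma 2.5, its image in $\mathbf F[[T]]$ is non-zero.

*Step 2: modular symbols.* Put

$$M^0=W[[G]]\otimes_{\mathbf Z[\Gamma_0(N)]}\operatorname{Div}^0\mathbf P^1(\mathbf Q).$$

This module is finitely generated over $W[[G_1]]$, because $\operatorname{Div}^0\mathbf P^1(\mathbf Q)$ is generated by $(0)-(\infty)$ over $SL_2(\mathbf Z)$. Its coinvariants $(M^0)_{G_s}[1/p]$ are the homology, relative to the cusps, of the modular curve of level $\Gamma_0(N)$ away from $p$ and $G_s$ at $p$.

Let $M_s$ be the image of $M^0$ in the Hecke summand belonging to $\mathcal C_s$. The $f$-eigenspace of $M_s\otimes\mathbf C_p$ has dimension $2\dim\pi_f^{G_s}$. The limit $M=\varprojlim M_s$ is a quotient of $M^0$, and it carries commuting actions of $G$ and $\mathbf T$.

Put $\Lambda=O[[G_1]]$, with maximal ideal $\mathfrak m$, and

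$$Q=(M\otimes_WO)[[T]]\,/\,b\,(M\otimes_WO)[[T]].$$

The module $(M\otimes_W O)/\mathfrak m$ has finite length over $\mathbf T\otimes_W O$, and $\bar b\neq0$. So $Q/\mathfrak mQ$ is finite-dimensional. By the topological Nakayama lemma, $Q$ has finitely many generators $e_1,\dots,e_h$ over $\Lambda$.

The operator $T$ commutes with $\Lambda$, and $\Lambda$ is noetherian. Hence there are monic polynomials

$$A_i(T)=\sum_jA_{ij}T^j\in\Lambda[T]\qquad\text{with}\qquad A_i(T)e_i=0 .$$

Let $\varpi$ be a uniformizer of $O$. Let $j_i$ be the least $j$ with $A_{ij}\notin\varpi\Lambda$, and let $\bar A_i\in\mathbf F[[G_1]]$ be the reduction of that coefficient. None of these data depends on $m$ or on $\chi|_\Gamma$.

*Step 3: specialization.* Put $\tau=\tau_\chi$ and $O'=O[\tau]$. If the conductor of $\chi$ is large, (2.4.2) gives $\tau\neq 0$ and $j_i\,v(\tau)<v(\varpi)$ for all $i$. Then $A_i'=\tau^{-j_i}A_i(\tau)$ lies in $O'[[G_1]]$, and its reduction is $\bar A_i\ne0$.

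Consider

$$Y=(M_s\otimes_W\mathbf C_p)\,/\,b(\tau)(M_s\otimes_W\mathbf C_p).$$

Evaluation at $T=\tau$ maps $Q$ to $Y$. The images of the $e_i$ generate $Y$ over $\mathbf C_p[G_1/G_s]$, and the $i$-th of them is killed by $A'_i$. The rank of $O'[G_1/G_s]/O'[G_1/G_s]A_i'$ is at most the dimension of its reduction. Lemma 2.1(ii) therefore gives

$$\dim Y\le p^{2s-2}\sum_id(\bar A_i).$$

Take $s=\max(1,\lceil m/2\rceil)$. By Lemma 2.2, each $f\in\mathcal S(m)$ in our class with $b_{f,\eta}(\tau)=0$ contributes at least $2(p-1)p^{s-1}$ to $\dim Y$. So the number of such $f$ is at most $p^{s-1}\sum_id(\bar A_i)$. Finally, $p^{s-1}\le p^{m/2}$. ∎

## 3. Main results

*Proof of Theorem A.* By Proposition 1.6, an exceptional pair satisfies $\int\chi\,d\mu_f=0$. Parts (i) and (ii) follow from Proposition 2.6, and part (iii) from Proposition 2.7. ∎

Let $K_n$ be the layer of degree $p^n$ in the anticyclotomic $\mathbf Z_p$-extension of $K$. Write $r(f,n)$ for the dimension of $A_f(K_n)\otimes\mathbf Q$ over $\mathbf Q(f)$. For a prime $\wp\mid p$ of $\mathbf Q(f)$, write $s_\wp(f,n)$ for the corank of the $\wp^\infty$-Selmer group of $A_f$ over $K_n$, taken over the integers of $\mathbf Q(f)_\wp$. Let $J_m$ be the new quotient of $J_0(Np^m)$.

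**Theorem B.** *There is a constant $C=C(N,p,K)$ such that the following hold for all $m$, all $f\in\mathcal S(m)$ and all $\wp\mid p$.*

(i) *For every $n\ge0$,*

$$p^n-C\le r(f,n)\le s_\wp(f,n)\le p^n+C .$$

(ii) *If $p^{2n}\ge Cp^m$, then*

$$r(f,n)-r(f,n-1)=s_\wp(f,n)-s_\wp(f,n-1)=p^n-p^{n-1}.$$

(iii) *If $p^n\ge C$, then*

$$\left|\frac{\operatorname{rk}J_m(K_n)-\operatorname{rk}J_m(K_{n-1})}{p^n-p^{n-1}}-\dim J_m\right|\le Cp^{m/2}.$$

*Proof.* After replacing $f$ by a conjugate, we may assume that $\wp$ is induced by our embedding into $\mathbf C_p$. Decompose the Mordell–Weil and Selmer spaces under the characters $\chi$ of $G(K_n/K)$. Denote the multiplicities of $\chi^{-1}$ by $r_\chi\le s_\chi$.

We use Nekovář's extension of Kolyvagin's theorem ([Ne2], Thm. 3.2). Suppose that $A_f$ does not acquire complex multiplication over an imaginary quadratic subfield of the field cut out by $\chi$. If the $\chi$-component of a CM point is not torsion, then the corresponding component of the Mordell–Weil group has rank one, and that of the Tate–Shafarevich group is finite.

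The only quadratic subfield of $K_n$ is $K$. The form $f$ has no complex multiplication by $K$, since its level is prime to $D$. So Proposition 1.6 gives

$$\int\chi\,d\mu_f\ne0\ \Longrightarrow\ r_\chi=s_\chi=1 .$$

For arbitrary $\chi$, let $G_{K,Np}$ be the Galois group of the maximal extension of $K$ unramified outside $Np$. Reduction of a lattice shows that

$$s_\chi\le\sum_S\dim H^1(G_{K,Np},S),$$

where $S$ runs through the Jordan–Hölder factors of the residual representation of $f$ over $K$. By Lemma 2.3 there are finitely many possibilities for these factors. Hence $s_\chi$ is bounded independently of $m$, $f$ and $\chi$.

A character of order $p^n$ has conductor at least $p^n/\#\operatorname{Pic}(\mathcal O_K)$. Parts (i) and (ii) now follow from Proposition 2.6 by summing over $\chi$. For (iii), sum over the characters of exact order $p^n$ and over the $\dim J_m$ elements of $\mathcal S(m)$, and apply Proposition 2.7. ∎

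## 4. Higher weights

Proposition 2.6 is uniform in $k$ and $j$, so it also applies to central values.

**4.1** Let $\mathcal X_k$ be the set of unitary Hecke characters of $K$ that are trivial on $\mathbf A_{\mathbf Q}^\times$, unramified outside $p$, and equal to $(z/z^c)^j$ at infinity for some integer $j$ with $|j|\ge k/2$. For $f\in\mathcal S_k(m)$ and $\psi\in\mathcal X_k$, the sign of $L(f/K,\psi,s)$ is $+1$.

**Theorem A′.** *There is a constant $C=C(N,p,K)$ such that the following hold for all even $k\geq 2$, all $m$ and all $f\in\mathcal S_k(m)$.*

(i) *If $\psi\in\mathcal X_k$ has conductor $p^n$ with $p^{2n}\ge Cp^m$, then $L(f/K,\psi,k/2)\ne0$.*

(ii) *$L(f/K,\psi,k/2)=0$ for at most $C$ characters $\psi\in\mathcal X_k$.*

*Proof.* The $L$-function is unchanged when $\psi$ is replaced by $\psi^{-1}$. We may therefore assume that the $p$-adic avatar $\widehat\psi$, a character of $\mathcal G$, has type $(j,n)$ with $j\ge k/2$.

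In the Serre–Tate coordinate, $\theta$ acts as $\pm\partial$ ([Ka2]). So the left side of Lemma 1.4, for $F=F_f$, is the $\widehat\psi$-weighted sum of the values of $\theta^{j-k/2}f^{[p]}$ on the orbit of the CM point $y$.

At ordinary CM points, the powers of $\theta$ agree with the Maass–Shimura operators up to non-zero periods ([Ka3], §2.6). The sum is thus a non-zero multiple of the toric period, against $\psi$, of a vector in the automorphic representation of $f$. This is the computation behind the interpolation formulas of [BDP], [Br] and [Hs].

By Waldspurger's theorem [Wa], all such periods vanish if $L(f/K,\psi,k/2)=0$. In that case $\int\widehat\psi\,d\mu_f=0$, and Proposition 2.6 gives both assertions. ∎

## References

[BDP] M. Bertolini, H. Darmon, K. Prasanna, *Generalized Heegner cycles and $p$-adic Rankin $L$-series*, Duke Math. J. **162** (2013), 1033–1148.

[Br] M. Brakočević, *Anticyclotomic $p$-adic $L$-function of central critical Rankin–Selberg $L$-value*, Int. Math. Res. Not. (2011); arXiv:1007.5124.

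[Bu] A. Burungale, *On the non-triviality of the $p$-adic Abel–Jacobi image of generalised Heegner cycles modulo $p$, II: Shimura curves*, J. Inst. Math. Jussieu **16** (2017); arXiv:1504.02342.

[CKL] F. Castella, C.-H. Kim, M. Longo, *Variation of anticyclotomic Iwasawa invariants in Hida families*, Algebra Number Theory **11** (2017).

[Co] C. Cornut, *Mazur's conjecture on higher Heegner points*, Invent. Math. **148** (2002), 495–523.

[CoVa] C. Cornut, V. Vatsal, *Nontriviality of Rankin–Selberg $L$-functions and CM points*, in: $L$-functions and Galois representations, LMS Lecture Note Ser. **320**, 2007, 121–186.

[DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge Univ. Press, 1999.

[Gr] R. Greenberg, *Elliptic curves and $p$-adic deformations*, in: Elliptic curves and related topics, CRM Proc. Lecture Notes **4**, 1994, 101–110.

[Ha] M. Harris, *$p$-adic representations arising from descent on abelian varieties*, Compositio Math. **39** (1979), 177–245; correction, ibid. **121** (2000), 105–108.

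[Hi] H. Hida, *The Iwasawa $\mu$-invariant of $p$-adic Hecke $L$-functions*, Ann. of Math. **172** (2010), 41–137.

[Ho] B. Howard, *Variation of Heegner points in Hida families*, Invent. Math. **167** (2007), 91–128.

[Hs] M.-L. Hsieh, *Special values of anticyclotomic Rankin–Selberg $L$-functions*, Doc. Math. **19** (2014), 709–767.

[Ka1] N. Katz, *$p$-adic properties of modular schemes and modular forms*, in: Lecture Notes in Math. **350**, 1973, 69–190.

[Ka2] N. Katz, *Serre–Tate local moduli*, in: Lecture Notes in Math. **868**, 1981, 138–202.

[Ka3] N. Katz, *$p$-adic $L$-functions for CM fields*, Invent. Math. **49** (1978), 199–297.

[LMX] A. Lei, K. Müller, J. Xia, *On the Iwasawa invariants of BDP Selmer groups and BDP $p$-adic $L$-functions*, arXiv:2302.06553.

[LZZ] Y. Liu, S. Zhang, W. Zhang, *A $p$-adic Waldspurger formula*, Duke Math. J. **167** (2018), 743–833.

[Ma] B. Mazur, *Modular curves and arithmetic*, in: Proceedings of the ICM 1983 (Warsaw), Vol. 1, 185–211.

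[Ne1] J. Nekovář, *On the parity of ranks of Selmer groups II*, C. R. Acad. Sci. Paris Sér. I **332** (2001), 99–104.

[Ne2] J. Nekovář, *The Euler system method for CM points on Shimura curves*, in: $L$-functions and Galois representations, LMS Lecture Note Ser. **320**, 2007, 471–547.

[Pa] L. Pan, *A note on some $p$-adic analytic Hecke actions*, arXiv:2012.11845.

[Va] V. Vatsal, *Special values of anticyclotomic $L$-functions*, Duke Math. J. **116** (2003), 219–261.

[Wa] J.-L. Waldspurger, *Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de symétrie*, Compositio Math. **54** (1985), 173–242.

[YZZ] X. Yuan, S. Zhang, W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies **184**, Princeton Univ. Press, 2013.
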